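\documentclass{article}
\usepackage{fullpage}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cost}{\operatorname{cost}}
\newcommand{\tsep}{$T$-Sep-Submod-$k$-Part}
\newcommand{\problem}[3]{\begin{center}\fbox{\begin{minipage}{0.95\linewidth}\small
\textsc{#1}\\ \textbf{Input:} #2\\ \textbf{Goal:} #3\end{minipage}}\end{center}}

\title{Optimal Approximation of Submodular $k$-Partition\\ with Arbitrarily Many Terminals}
\author{Claude}
\date{Autonomous unpublished manuscript}

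\begin{document}
\maketitle

\begin{abstract}
B\'erczi, Chandrasekaran, Kir\'aly, and Szabo used an $\{s,t\}$-separating principal partition sequence to approximate submodular $k$-partition when two terminals must be separated. They obtained the factor $4/3$ for monotone functions and $2$ for posimodular functions. We obtain the same factors for any number of terminals, and both are optimal in the value oracle model. From three terminals on, the exact sequence cannot be computed with polynomially many queries, so we replace it by an uncrossed optimum of a linear program. The same structure gives an $8/5$-approximation for monotone submodular partitioning under an arbitrary matroid constraint, improving on $2-2/k$.

\medskip
\noindent\textbf{Keywords:} Submodular partitioning, Principal partition sequence, Multiway partition, Matroid constraints
\end{abstract}

\tableofcontents

\section{Introduction}

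Let $V$ be a set of $n$ elements. A function $f\colon 2^V\to\R$ is \emph{submodular} if $f(A)+f(C)\ge f(A\cap C)+f(A\cup C)$ for all $A,C\subseteq V$. It is \emph{monotone} if $f(A)\le f(C)$ whenever $A\subseteq C$, and \emph{posimodular} if $f(A)+f(C)\ge f(A\setminus C)+f(C\setminus A)$ for all $A,C$. Monotone functions and symmetric submodular functions, such as cut functions, are posimodular. We study problems that ask for a partition $\cP$ of $V$ minimizing $f(\cP):=\sum_{P\in\cP}f(P)$.

Two constraints on $\cP$ have been studied, with different tools. In \emph{$k$-partition}, the number of parts is prescribed. Narayanan, Roy, and Patkar~\cite{NRP} gave an algorithm based on the principal partition sequence~\cite{Nar}. Chandrasekaran and Wang~\cite{CW} showed that its factor is $4/3$ for monotone and $2$ for posimodular functions, matching the oracle lower bounds of Santiago~\cite{San}. In \emph{multiway partition}, each part must contain exactly one of a given set of terminals. Here rounding a convex relaxation gives the factor $2$ for all non-negative submodular functions~\cite{CE,EVW} and $4/3$ for monotone ones~\cite{BCJ}.

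B\'erczi, Chandrasekaran, Kir\'aly, and Szabo~\cite{BCKS} imposed both constraints at once, for two terminals. They constructed an $\{s,t\}$-separating principal partition sequence and derived the factors $4/3$ and $2$ from it. In this paper, we remove the restriction on the number of terminals.

\subsection{Results}

All our algorithms are deterministic. They run in time polynomial in $n$ and in the maximum bit length of the values of $f$, which we take to be rational.

\subsubsection{$T$-Separating Submodular $k$-Partition}

For $T\subseteq V$, a partition is \emph{$T$-separating} if no part contains two elements of $T$.

\problem{\tsep}{A submodular function $f\colon 2^V\to\R_{\ge0}$ given by a value oracle, a set $T\subseteq V$, and a positive integer $k$ with $|T|\le k\le n$.}{Minimize $f(\cP)$ over $T$-separating partitions $\cP$ of $V$ with $k$ non-empty parts.}

The cases $|T|\le1$, $|T|=2$, and $|T|=k$ are those of~\cite{CW}, \cite{BCKS}, and~\cite{CE,BCJ}, respectively. For $3\le|T|<k$, the best earlier factor we are aware of is $2-2/k$, for monotone and for symmetric functions~\cite{BCKSmat}. That result does not cover general posimodular functions. Our main theorem settles the approximability for both classes.

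\begin{thm}\label{thm:main}
With $T$ and $k$ part of the input, \tsep{} admits a $4/3$-approximation for monotone submodular functions and a $2$-approximation for posimodular submodular functions. For every fixed value of $|T|$ and every $\varepsilon>0$, neither factor can be lowered by $\varepsilon$ using polynomially many queries.
\end{thm}

The new content is the upper bounds. The lower bounds are inherited from~\cite{San}. The bounds of~\cite{CW,BCKS} for $|T|\le2$ contain an additional saving of order $1/n$, which we do not pursue.

\subsubsection{Matroid-Constrained Partitioning}

The following more general problem was introduced in~\cite{BCKSmat}.

\problem{Sub-MCP}{A submodular function $f\colon 2^V\to\R_{\ge0}$ given by a value oracle, and a matroid $M$ on $V$ of rank $k\ge1$ given by an independence oracle.}{Minimize $f(\cP)$ over partitions $\cP$ of $V$ for which some basis of $M$ meets every part exactly once.}

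\tsep{} is the case $M=M_{T,k}$, where the bases of $M_{T,k}$ are the $k$-element supersets of $T$. For monotone functions, the greedy splitting algorithm of~\cite{ZNI} achieves $2-2/k$ under every matroid constraint~\cite{BCKSmat}. We obtain a constant below $2$.

\begin{thm}\label{thm:matroid}
\textsc{Sub-MCP} admits an $8/5$-approximation for monotone submodular functions.
\end{thm}

The lower bound for this problem is $4/3$, and we have not been able to close the gap.

\subsection{Uncrossed Fractional Partitions}

\paragraph{Principal partition sequences.}
Let $g_{\cP}(\lambda):=f(\cP)-\lambda|\cP|$. Let $g(\lambda)$ be its minimum over all partitions of $V$, and $g^T(\lambda)$ its minimum over $T$-separating partitions. The sequences of~\cite{Nar} and~\cite{BCKS} list minimizers for $g$ and for $g^{\{s,t\}}$ as $\lambda$ varies. The next proposition is a consequence of the work of Ene, Vondr\'ak, and Wu~\cite{EVW}. It determines how well one can do for larger $T$, and it rules out an efficient exact sequence for $|T|\ge3$.

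\begin{prop}\label{prop:curve}
Given a submodular function $f$, a set $T$ with $|T|\ge2$, and a rational $\lambda$, one can find in polynomial time a $T$-separating partition $\cP$ with
\[
g_{\cP}(\lambda)-g(\lambda)\le\Bigl(2-\frac{2}{|T|}\Bigr)\bigl(g^T(\lambda)-g(\lambda)\bigr).
\]
For every fixed $|T|\ge3$, any smaller constant factor requires exponentially many queries.
\end{prop}

\paragraph{The relaxation.}
We therefore work with fractional partitions. A \emph{rooted set} is a pair $(A,v)$ with $v\in A\subseteq V$. Consider the following linear program, which has a variable $z(A,v)\ge0$ for each rooted set:
\begin{equation}\label{lp}\tag{LP}
\begin{aligned}
\text{minimize}\quad&\cost(z):=\sum_{(A,v)}z(A,v)f(A)\\
\text{subject to}\quad&\sum_{(A,v)\colon u\in A}z(A,v)=1\quad\text{for all }u\in V,\\
&p\text{ lies in the base polytope of }M,\quad\text{where }p_v:=\sum_A z(A,v).
\end{aligned}
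\end{equation}
Rooting each part of a feasible partition at its basis element shows that \eqref{lp} is a relaxation of \textsc{Sub-MCP}. We write $z(A):=\sum_vz(A,v)$ and $\cS:=\{A\colon z(A)>0\}$. Two sets are \emph{comparable} if one contains the other.

\begin{defn}
A feasible solution $z$ is \emph{uncrossed} if, whenever $z(A,v)>0$, every $C\in\cS$ with $v\in C\subseteq A$ is comparable with every member of $\cS$ that contains $v$.
\end{defn}

\begin{thm}\label{thm:structure}
For every submodular function $f$ and matroid $M$, an uncrossed optimal solution of \eqref{lp} with $|\cS|\le2n+1$ can be found in polynomial time. If $M=M_{T,k}$, this solution also has the following properties:
\begin{enumerate}[label=(\alph*)]\itemsep0em
\item each member of $\cS$ contains at most one terminal, and the members containing a given terminal form a chain;
\item each member of $\cS$ that contains no terminal is comparable with every member of $\cS$ that it meets.
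\end{enumerate}
\end{thm}

\paragraph{Techniques.}
By Theorem~\ref{thm:structure}, the solution for $M_{T,k}$ consists of one chain per terminal and a laminar family, which plays the role of the principal partition sequence. Following~\cite{CE,EVW,BCJ}, we pool the largest sets of the terminal chains to pay for one leftover set, and we round the rest of each chain by a threshold. The cut-off $1/4$ is taken from~\cite{BCJ}. Missing parts are created by splitting off cheap sets, as in~\cite{NRP,CW}.

The difficulty is to make both roundings fit one budget. The laminar family needs each element to be covered by the terminal stage with a prescribed probability, and in the monotone case a single common threshold does not deliver it. We use thresholds that are correlated with the leftover set but conditionally independent of one another.

\paragraph{Conventions.}
For non-negative $f$ we assume $f(\emptyset)=0$. Resetting this value preserves submodularity, monotonicity, and posimodularity. Then $f$ is subadditive, so merging parts never increases the cost. For $x\in\R^V_{\ge0}$, the Lov\'asz extension is $\hat f(x):=\int_0^\infty f(\{u\colon x(u)>\theta\})\,d\theta$. It is convex and positively homogeneous~\cite{Lov}, so
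\begin{equation}\label{eq:lovasz}
\hat f\Bigl(\sum_i x_i\Bigr)\le\sum_i\hat f(x_i).
\end{equation}

\section{Uncrossed Fractional Partitions}

In this section, we prove Theorem~\ref{thm:structure} and introduce the levels used by both algorithms. Proposition~\ref{prop:curve} is proved in the appendix.

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
As in~\cite{BCKS}, we break ties with $q(A):=|A|\,|V\setminus A|$. This function satisfies
\[
q(A)+q(C)-q(A\cap C)-q(A\cup C)=2|A\setminus C|\,|C\setminus A|.
\]
Call a solution \emph{best} if it is optimal and, subject to this, minimizes $\sum_Az(A)q(A)$.

We first compute a best solution. Write $p$ as a convex combination of bases, with one variable per basis. Then \eqref{lp} has $2n+1$ equations with coefficients in $\{0,\pm1\}$, and its dual is
\[
\max\{y(V)+\gamma\colon y(A)+w_v\le f(A)\text{ for all rooted sets }(A,v),\ \gamma\le w(B)\text{ for all bases }B\}.
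\]
The dual constraints can be separated by submodular minimization and the greedy algorithm. Hence the ellipsoid method finds an optimal vertex of the primal in polynomial time~\cite{GLS}. Every vertex has at most $2n+1$ non-zero entries, and its cost has polynomial bit length. So for a suitable $\varepsilon>0$ of polynomial bit length, an optimal vertex for the submodular function $f+\varepsilon q$ is a best solution.

Next we show that every best solution $z$ has the following property:
\begin{equation}\label{eq:root}
\text{if $z(A,v)>0$, then $A$ is comparable with every $C\in\cS$ containing $v$.}
\end{equation}
Suppose that $z(C,w)>0$, $v\in C$, and $A,C$ are incomparable. Move a small weight from $(A,v)$ and $(C,w)$ to $(A\cap C,v)$ and $(A\cup C,w)$. This preserves feasibility, does not increase the cost, and strictly decreases the tie-breaking objective, a contradiction.

Now let $z(A,v)>0$ and $z(C,w)>0$ with $v\in C\subseteq A$. Moving a small weight from these two pairs to $(A,w)$ and $(C,v)$ gives a best solution with the same family $\cS$. Applying \eqref{eq:root} to $(C,v)$ in that solution shows that $z$ is uncrossed.

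Finally, let $M=M_{T,k}$. Its base polytope is given by $0\le p\le1$, $p(V)=k$, and $p_t=1$ for $t\in T$. Since $p_t=1$, every set in $\cS$ containing $t$ is rooted only at $t$. Together with \eqref{eq:root}, this gives (a). If $A\in\cS$ contains no terminal, we may move its weight to any root $u\in A$, because $p_u\le1$ follows from the equation for $u$. The result is again a best solution, so \eqref{eq:root} gives (b).
\end{proof}

From now on, $z$ is the solution given by Theorem~\ref{thm:structure}. For $A\in\cS$, we define its \emph{level} and its \emph{interval} by
\[
h(A):=\sum_{C\supsetneq A}z(C),\qquad I(A):=\bigl(h(A),\,h(A)+z(A)\bigr].
\]
If $A\supsetneq C$, then $I(A)$ lies entirely to the left of $I(C)$.

\begin{lem}\label{lem:tile}
Let $u\in A\in\cS$. Suppose that every $C\in\cS$ with $u\in C\subseteq A$ is comparable with every member of $\cS$ containing $u$. Then these sets $C$ form a chain, and their intervals partition $(h(A),1]$.
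\end{lem}
\begin{proof}
The sets form a chain by assumption. Let $C\supsetneq C'$ be consecutive in it. A proper superset of $C'$ in $\cS$ is comparable with $C$, so it contains $C$. Hence $h(C')=h(C)+z(C)$. The smallest set of the chain is contained in every member of $\cS$ containing $u$, so its interval ends at $1$.
\end{proof}

\section{Approximation Algorithm for \tsep}

In this section, we prove Theorem~\ref{thm:main}. Let $M=M_{T,k}$. We treat the two classes of functions together, using the following parameters:
\begin{align*}
\text{monotone case:}\quad&\kappa:=\tfrac43,&\Phi(\theta)&:=\begin{cases}4\theta/3&\text{if }\theta\le1/2,\\(4\theta-1)/(3\theta)&\text{if }\theta\ge1/2;\end{cases}\\
\text{posimodular case:}\quad&\kappa:=2,&\Phi(\theta)&:=\min\{1,2\theta\}.
\end{align*}
In both cases, $\Phi$ is a continuous distribution function on $[0,1]$ with density at most $\kappa$. In particular, $\Phi(\theta)\le\min\{1,\kappa\theta\}$. We construct a feasible partition of cost at most $\kappa\cost(z)$.

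\subsection{Terminal Chains and Blocks}

For $t\in T$, let $x_t(u)$ be the total weight of the sets containing both $t$ and $u$. Put
\[
X(u):=\sum_{t\in T}x_t(u)\le1,\qquad A_t(\theta):=\{u\colon x_t(u)>\theta\},\qquad L_t:=\int_0^1f(A_t(\theta))\,d\theta.
\]
By Theorem~\ref{thm:structure}(a), $L_t=\sum_{A\ni t}z(A)f(A)$. For $0\le\theta<1$, the set $A_t(\theta)$ contains $t$ and no other terminal.

By Theorem~\ref{thm:structure}(b), the terminal-free members of $\cS$ form a laminar family. We call its maximal members \emph{blocks}. An element $u$ lies in a block exactly when $X(u)<1$. A member of $\cS$ that contains a terminal and meets a block $K$ contains all of $K$. Hence each $x_t$ is constant on $K$, and $X(u)=h(K)$ for $u\in K$. By Lemma~\ref{lem:tile}, for every $\theta\in(h(K),1]$ the sets $A\subseteq K$ with $\theta\in I(A)$ form a partition $\cP_K(\theta)$ of $K$.

Fix a linear order on $V$. The \emph{leader} of a terminal-free set in $\cS$ is its first element. If $A$ has leader $r$, then so does every $C\in\cS$ with $r\in C\subseteq A$. By Lemma~\ref{lem:tile}, the intervals of the sets with leader $r$ therefore partition some interval $(h_r,1]$. For $\theta\in(h_r,1]$, let $F_r(\theta)$ be the set with leader $r$ whose interval contains $\theta$, and put $L_r:=\int_{h_r}^1f(F_r(\theta))\,d\theta$. Below, $r$ always ranges over leaders. We have
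\begin{equation}\label{eq:totals}
\cP_K(\theta)=\{F_r(\theta)\colon r\in K,\ h_r<\theta\},\qquad\sum_r(1-h_r)=k-|T|,\qquad\cost(z)=\sum_tL_t+\sum_rL_r.
\end{equation}

Each leader $r$ receives a set $D_r$ and a price $e_r$. In the monotone case, $D_r:=\{r\}$ and $e_r:=f(D_r)$. In the posimodular case, $D_r$ is a cheapest set among the $F_r(\theta)$, and $e_r:=2f(D_r)$. Posimodularity gives
\begin{equation}\label{eq:carve}
f(P\setminus D)\le f(P)+f(D)\qquad\text{for }D\subseteq P.
\end{equation}
So in both cases, splitting $D_r$ off a part that contains it increases the cost by at most $e_r$.

For a block $K$ and $\theta\in[h(K),1]$, define
\[
\gamma_K(\theta):=\sum_{r\in K\colon h_r<\theta}f(F_r(\theta))+\sum_{r\in K\colon h_r\ge\theta}(1-h_r)e_r,\qquad m_K:=\min_{\theta\in(h(K),1]}\gamma_K(\theta).
\]
The function $\gamma_K$ is piecewise constant, so $m_K$ is easy to compute.

\subsection{Completing a Partial Solution}

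\begin{defn}
A \emph{seed} is a family $\cC$ of pairwise disjoint non-empty sets such that
\begin{enumerate}[label=(\roman*)]\itemsep0em
\item its union contains every $u$ with $X(u)=1$,
\item no member contains two terminals, and
\item each block is either contained in a member, in which case it is \emph{covered}, or disjoint from all members.
\end{enumerate}
\end{defn}

\begin{lem}\label{lem:complete}
Given a seed $\cC$, one can find in polynomial time a $T$-separating $k$-partition of cost at most
\[
f(\cC)+\sum_{K\text{ covered}}\gamma_K(h(K))+\sum_{K\text{ not covered}}m_K.
\]
\end{lem}
\begin{proof}
Put $\theta_K:=h(K)$ for each covered block. For each other block, let $\theta_K>h(K)$ attain $m_K$, and add the sets of $\cP_K(\theta_K)$ to $\cC$. This gives a partition of $V$. Let $R_0$ be the set of leaders $r$ with $h_r<\theta_K$, where $K$ is the block of $r$, and let $R_1$ be the set of the other leaders. The elements of $T\cup R_0$ lie in distinct parts.

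Let $d:=\max\{0,k-|T|-|R_0|\}$. By \eqref{eq:totals}, $d\le\sum_{r\in R_1}(1-h_r)$. Hence the $d$ leaders of $R_1$ with the smallest prices have total price at most $\sum_{r\in R_1}(1-h_r)e_r$. Process these $d$ leaders in non-increasing order of $|D_r|$, each time splitting $D_r$ off as a new part and discarding an empty remainder.

We check that each step is valid. Let $r\in K$ be the current leader. Initially $D_r$ lies within one part: either $K$ is covered, or $\theta_K\le h_r$ and the member of $\cP_K(\theta_K)$ containing $r$ contains every $F_r(\theta)$. By laminarity, each set split off earlier contains $D_r$ or is disjoint from it. So $D_r$ still lies within one part.

Suppose that $D_r$ contains a leader $r'\ne r$. Then $r$ precedes $r'$, so no set with leader $r'$ contains $r$. All those sets are therefore proper subsets of $D_r$. Thus $h_{r'}>h_r\ge\theta_K$ and $|D_{r'}|<|D_r|$, so $r'$ is neither in $R_0$ nor already processed. It follows that the elements of $T\cup R_0$ and the processed leaders always lie in distinct parts.

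At the end, we have a $T$-separating partition with at least $k$ parts and cost at most $f(\cC)+\sum_K\gamma_K(\theta_K)$. While it has more than $k\ge|T|$ parts, merge a terminal-free part into another part.
\end{proof}

The next lemma says how often a block needs to be covered.

\begin{lem}\label{lem:block}
For every block $K$ and every $\pi\in[\Phi(h(K)),1]$,
\[
\pi\,\gamma_K(h(K))+(1-\pi)\,m_K\le\kappa\sum_{r\in K}L_r.
\]
\end{lem}
\begin{proof}
The left-hand side is affine in $\pi$, so it suffices to check the two endpoints. For $\pi=1$, the inequality follows from $e_r\le\kappa f(F_r(\theta))$, which holds for all $\theta\in(h_r,1]$.

Let $\pi=\Phi(h(K))$. Choose $\Theta\in[h(K),1]$ at random with $\Pr[\Theta\le\theta]=\Phi(\theta)$ for $\theta\ge h(K)$. Then $\Theta=h(K)$ with probability $\pi$, so the left-hand side is at most
\[
\E\,\gamma_K(\Theta)=\sum_{r\in K}\Bigl(\int_{h_r}^1f(F_r(\theta))\Phi'(\theta)\,d\theta+\Phi(h_r)(1-h_r)e_r\Bigr).
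\]
We show that the term of $r$ is at most $\kappa L_r$. Write $h:=h_r$.

In the monotone case, $\Phi'\le4/3$ and $f(F_r(\theta))\ge e_r$. So $\frac43L_r$ exceeds the term of $r$ by at least
\[
e_r\Bigl(\tfrac43(1-h)-(1-\Phi(h))-\Phi(h)(1-h)\Bigr)=\tfrac13e_r\bigl(3h\Phi(h)-4h+1\bigr).
\]
The last bracket equals $(2h-1)^2$ for $h\le1/2$ and $0$ for $h\ge1/2$.

In the posimodular case with $h\ge1/2$, the term is $2(1-h)f(D_r)\le2L_r$. With $h<1/2$, it is $2\int_h^{1/2}f(F_r(\theta))\,d\theta+4h(1-h)f(D_r)$. This is at most $2L_r$ because $4h(1-h)f(D_r)\le f(D_r)\le2\int_{1/2}^1f(F_r(\theta))\,d\theta$.
\end{proof}

\subsection{Rounding the Terminal Chains}

It remains to find a cheap random seed that covers blocks often enough.

\begin{lem}\label{lem:seed}
There is a random seed $\cC$ with $\E f(\cC)\le\kappa\sum_tL_t$ whose union contains each $u\in V$ with probability at least $\Phi(X(u))$.
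\end{lem}

In both cases, we choose $\eta$ uniformly from $(0,1)$ and put
\[
y(u):=\kappa\sum_{t\in T}\min\{x_t(u),\tfrac14\},\qquad U:=\{u\colon y(u)>\eta\}.
\]
By \eqref{eq:lovasz} and the non-negativity of $f$,
\begin{equation}\label{eq:pool}
\E f(U)\le\hat f(y)\le\kappa\sum_t\int_0^{1/4}f(A_t(\theta))\,d\theta.
\end{equation}
The seed is formed from $U$ and sets $A_t(\theta_t)$ by taking differences, without changing their union. None of these sets splits a block, so condition (iii) holds. Since $\Phi(1)=1$, the probability bound implies that condition (i) holds almost surely.

When we analyze a fixed element $u$, we omit it from the notation and put $J:=\{t\colon x_t>1/4\}$. Then
\begin{equation}\label{eq:mass}
y\ge\kappa|J|/4\qquad\text{and}\qquad y+\kappa\sum_{t\in J}(x_t-\tfrac14)=\kappa X.
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:seed} in the posimodular case]
If $\eta<1/2$, put $\theta_t:=1/2+\eta$ for all $t$. The sets $A_t(\theta_t)$ are then disjoint subsets of $U$. We take these sets and the rest of $U$. By \eqref{eq:carve}, the cost is at most $f(U)+2\sum_tf(A_t(\theta_t))$.

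If $\eta\ge1/2$, put $\theta_t:=3/4-\eta/2$ for all $t$. Now $U$ contains no terminal, because $y=1/2$ on $T$. We make $U$ and the sets $A_t(\theta_t)$ disjoint by posimodular uncrossing. For any two overlapping sets $Y,Z$, at least one of $f(Y\setminus Z)\le f(Y)$ and $f(Z\setminus Y)\le f(Z)$ holds, and we shrink the corresponding set. This keeps the union, keeps each terminal in its own set, and does not increase the cost.

The two ranges of $\eta$ charge $2\int_{1/2}^1f(A_t(\theta))\,d\theta$ and $2\int_{1/4}^{1/2}f(A_t(\theta))\,d\theta$ to terminal $t$. Together with \eqref{eq:pool}, this gives the cost bound.

Fix $u$. If $|J|\ge2$, then $y\ge1$, and if $J=\emptyset$, then $y=2X$. In both cases $U$ alone suffices. If $J=\{t\}$, then $y\ge1/2$, and $u$ is missed only if $y\le\eta\le3/2-2x_t$. By \eqref{eq:mass}, this has probability at most $\max\{0,1-2X\}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:seed} in the monotone case]
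We choose the thresholds as follows.
\begin{itemize}\itemsep0em
\item If $\eta<2/3$, then $\theta_t:=1-3\eta/4$ for all $t$.
\item If $\eta\ge2/3$, then each terminal decides independently. With probability $1/2$ it draws $\theta_t$ uniformly from $[1/4,3/8]$, and otherwise it takes $\theta_t:=3/4-3\eta/8$.
\end{itemize}
The three alternatives have probabilities $2/3$, $1/6$, and $1/6$. They spread $\theta_t$ uniformly over $(1/2,1)$, $[1/4,3/8]$, and $(3/8,1/2]$, respectively. Hence each $\theta_t$ is uniform on $[1/4,1]$, and by \eqref{eq:pool},
\[
\E\Bigl[f(U)+\sum_tf(A_t(\theta_t))\Bigr]\le\frac43\sum_tL_t.
\]
List the sets $A_t(\theta_t)$ in any order, followed by $U$, and remove from each set the elements of the earlier ones. Each terminal stays in its own set, and by monotonicity the cost does not increase.

Fix $u$. It is missed exactly when $\eta\ge y$ and $\theta_t\ge x_t$ for all $t\in J$. This never happens if $y\ge1$. We consider the two remaining cases.

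\medskip
\noindent\textbf{Case 1.} $y<2/3$.

Here $|J|\le1$. If $J=\emptyset$, then $u\in U$ with probability $y=4X/3$. Let $J=\{t\}$. The event $\theta_t<x_t$ has probability $\frac43(x_t-\frac14)$. If $x_t\le1/2$, this event implies $\eta\ge2/3$, so it is disjoint from the event $\eta<y$. If $x_t>1/2$, it is the event $\eta>\frac43(1-x_t)$. Either way, \eqref{eq:mass} shows that $u$ is covered with probability $\min\{1,4X/3\}\ge\Phi(X)$.

\medskip
\noindent\textbf{Case 2.} $2/3\le y<1$.

Here $|J|\le2$ and $X\ge1/2$. Put $b:=3y-2$. Let $a_1,a_2$ be the numbers $4x_t-1$ for $t\in J$, padded with zeros. By \eqref{eq:mass}, $S:=b+a_1+a_2=4X-2\in[0,2]$. Therefore
\[
1-\Phi(X)=\frac{1-X}{3X}=\frac13\cdot\frac{2-S}{2+S}.
\]
The element $u$ can be missed only when $\eta\ge2/3$. So it suffices to show that, conditioned on this event, it is missed with probability at most $(2-S)/(2+S)$.

Under this conditioning, $\eta':=3\eta-2$ is uniform on $[0,1)$, and $\eta\ge y$ means $\eta'\ge b$. Given $\eta'$, the variables $4\theta_t-1$ are independent. Each is uniform on $[0,1/2]$ with probability $1/2$, and equals $1-\eta'/2$ otherwise. For $a\le1/2$, the probability that such a variable is at least $a$ equals $1-a$. For $a>1/2$, it equals $1/2$ if $\eta'\le2-2a$, and $0$ otherwise. Hence $u$ is missed with conditional probability
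\[
\max\{0,1-\bar b\}\,(1-\bar a_1)(1-\bar a_2),\quad\text{where }\bar a_i:=\min\{a_i,\tfrac12\},\quad\bar b:=b+2\max\{0,a_1-\tfrac12,a_2-\tfrac12\}.
\]
If $\bar b\ge1$, we are done. Otherwise, Lemma~\ref{lem:ineq} in the appendix bounds this probability by $(2-\bar S)/(2+\bar S)$, where $\bar S:=\bar b+\bar a_1+\bar a_2$. Since $\bar S\ge S$, the required bound follows.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{proof}
The algorithm computes $z$ by Theorem~\ref{thm:structure}, draws a seed by Lemma~\ref{lem:seed}, and completes it by Lemma~\ref{lem:complete}. Each block $K$ is covered with probability at least $\Phi(h(K))$. By Lemma~\ref{lem:block} and \eqref{eq:totals}, the expected cost is at most
\[
\kappa\sum_tL_t+\kappa\sum_rL_r=\kappa\cost(z),
\]
and $\cost(z)$ is at most the optimum.

We now derandomize. The quantity whose expectation we bounded is a sum of $f(U)$, multiples of the values $f(A_t(\theta_t))$, and one term per block that depends only on whether the block is covered. The range of $\eta$ splits into polynomially many intervals such that, within each, $U$ is fixed and the sets $A_t(\theta_t)$ are independent with fixed, explicit distributions. So all conditional expectations of this quantity are computable in polynomial time. We fix the interval first and then the sets $A_t(\theta_t)$ one at a time, always choosing an outcome of positive probability that does not increase the conditional expectation.

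For the lower bounds, we use the results of Santiago~\cite[Theorems 1 and 2]{San}. With $k$ part of the input and no terminals, a $(2-\varepsilon)$-approximation for symmetric submodular functions and a $(4/3-\varepsilon)$-approximation for monotone ones both require exponentially many queries. Given such an instance $(V,f,k)$, add a set $T$ of new elements, put $f'(A):=f(A\cap V)$, and ask for $k+|T|$ parts. A $k$-partition of $V$ extends by the singletons of $T$ at no cost. Conversely, a feasible partition of $V\cup T$ has at least $k$ parts meeting $V$, and merging turns these into a $k$-partition of $V$ of no greater cost. So the lower bounds hold for every fixed $|T|$.
\end{proof}

\section{Matroid-Constrained Partitioning}

In this section, we prove Theorem~\ref{thm:matroid}. Let $f$ be monotone, let $M$ be arbitrary, and write $c_v:=f(\{v\})$. Property (b) of Theorem~\ref{thm:structure} is no longer available. We first reduce the problem to finding a suitable cover of $V$.

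\begin{lem}\label{lem:intersection}
Let $\cC$ be a list of sets covering $V$. Suppose that there are numbers $\alpha(S,v)\ge0$, for $S\in\cC$ and $v\in S$, with $\sum_v\alpha(S,v)\le1$ for every $S$ and $\sum_S\alpha(S,v)\le p_v$ for every $v$. Then one can find in polynomial time a feasible partition of cost at most
\[
f(\cC)+\sum_v\Bigl(p_v-\sum_S\alpha(S,v)\Bigr)c_v.
\]
\end{lem}
\begin{proof}
Let $M_1$ arise from $M$ by replacing each $v$ with parallel copies: a copy $(S,v)$ of cost $0$ for each $S\in\cC$ containing $v$, and a copy $(*,v)$ of cost $c_v$. Let $M_2$ be the partition matroid that allows at most one copy $(S,v)$ for each $S\in\cC$ and does not restrict the copies $(*,v)$.

Give $(S,v)$ the value $\alpha(S,v)$, and give $(*,v)$ the remainder of $p_v$. This point lies in the base polytope of $M_1$ and the independence polytope of $M_2$. The intersection of these polytopes is integral and admits polynomial-time linear optimization~\cite{Edm,GLS}. So we can find a basis of $M_1$ that is independent in $M_2$ and costs no more than this point. It projects to a basis $B$ of $M$.

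For $v\in B$, put $Q_v:=S$ if $(S,v)$ was chosen, and $Q_v:=\{v\}$ otherwise. Merge all unused sets of $\cC$ into one of the sets $Q_v$. Then shrink the sets $Q_v$ to a partition, keeping each $v\in B$ in $Q_v$. Subadditivity and monotonicity give the bound.
\end{proof}

\subsection{Cores and Tails}

We split the weight of each rooted set in the support into an \emph{outer} and an \emph{inner} part:
\[
z^+(A,v):=z(A,v)\,\frac{|I(A)\cap(0,5/8]|}{z(A)},\qquad z^-(A,v):=z(A,v)-z^+(A,v).
\]
As before, $z^\pm(A):=\sum_vz^\pm(A,v)$.

\begin{lem}\label{lem:outer}
Let $C\in\cS$. The sum $\sum_{A\supseteq C}z^+(A)$ is at most $5/8$ if $h(C)<5/8$, and at least $5/8$ if $h(C)+z(C)\ge5/8$.
\end{lem}
\begin{proof}
In the first case, the sum is at most $h(C)+z^+(C)\le5/8$. In the second case, let $C'\supseteq C$ be a maximal member of $\cS$ with $h(C')+z(C')\ge5/8$. The proper supersets of $C'$ have only outer weight, so the sum is at least $h(C')+z^+(C')\ge5/8$.
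\end{proof}

Suppose that $z^+(A,v)>0$. Since $z$ is uncrossed, Lemma~\ref{lem:tile} gives a set $K(v)\in\cS$ with $v\in K(v)\subseteq A$ and $5/8\in I(K(v))$. This set is comparable with every member of $\cS$ containing $v$. It is therefore the only such member whose interval contains $5/8$, and it does not depend on $A$. We call the sets $K(v)$ \emph{cores}.

For a core $K$, let $R_K:=\{v\colon K(v)=K\}$, and define
\[
\omega_K(A):=\frac85\sum_{v\in R_K}z^+(A,v),\qquad s_K:=\sum_A\omega_K(A),\qquad x_K(u):=\sum_{A\ni u}\omega_K(A).
\]
Let $\cA_K$ be the support of $\omega_K$. Every set in $\cA_K$ contains $K$ and has a root in $K$. By \eqref{eq:root}, it is comparable with every member of $\cS$ that contains $K$. In particular, $\cA_K$ is a chain. By Lemma~\ref{lem:outer}, $s_K\le1$.

Let $r_K$ maximize $c_v$ over $v\in R_K$. The \emph{tail} of $K$ is $\cT_K:=\{C\in\cS\colon r_K\in C\subseteq K\}$. By Lemma~\ref{lem:tile}, its total inner weight is $3/8$. Distinct cores have disjoint tails. Indeed, if $C\in\cT_K\cap\cT_{K'}$, then $K'$ contains $r_K$ and $5/8\in I(K')$, so $K'=K$.

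\subsection{The Random Cover}

Go through each chain $\cA_K$ from its largest set to its smallest. Declare the first $\min\{s_K,1/3\}$ units of $\omega_K$ \emph{pooled}, and the remaining $\sigma_K:=\max\{0,s_K-1/3\}$ units \emph{active}. The pooled weight of $K$ on sets containing $u$ is then $\min\{x_K(u),1/3\}$. Put
\[
\rho_K:=\begin{cases}\frac35-\frac53s_K&\text{if }s_K\le1/3,\\0&\text{otherwise.}\end{cases}
\]
Note that $\rho_K\ge0$. Let $\rho(C):=\rho_K$ for $C\in\cT_K$, and let $\rho(C):=3/5$ if $C$ lies in no tail. Define
\[
y(u):=\sum_K\min\{x_K(u),\tfrac13\}+\sum_{C\ni u}\rho(C)z^-(C).
\]

A \emph{piece} is a pair $(K,A)$ with positive active weight $a(K,A)$. Fix a linear order on the cores. Write $(K,A)\prec(K',A')$ if $A\supsetneq A'$, or if $A=A'$ and $K$ precedes $K'$. Let $d(K,A)$ be the largest total active weight of a $\prec$-chain of pieces that all precede $(K,A)$. The \emph{window} of the piece is the interval
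\[
\bigl[d(K,A),\,d(K,A)+a(K,A)\bigr).
\]
A $\prec$-chain ending at $(K,A)$ uses only outer weight, scaled by $8/5$, of supersets of $A$. So by Lemma~\ref{lem:outer}, all windows lie in $[0,1)$. Comparable pieces have disjoint windows, and in particular so do the pieces of one core.

For $\tau\in[0,1)$, \emph{select} the pieces whose windows contain $\tau$. Let $\cC(\tau)$ be the list consisting of the sets of the selected pieces and the set $U:=\{u\colon y(u)\ge1-\tau\}$.

\begin{lem}\label{lem:cover}
For every $\tau\in[0,1)$, the list $\cC(\tau)$ covers $V$.
\end{lem}
\begin{proof}
Fix $u$. Let $\ell$ be the largest active weight of a $\prec$-chain of pieces whose sets contain $u$. If $\ell>0$, the window of the last piece of such a chain ends at $\ell$ or later. The windows of a heaviest chain ending at that piece then cover $[0,\ell)$, and all sets of this chain contain $u$. So $u$ lies in a selected set whenever $\tau<\ell$, and it suffices to prove that $\ell+y(u)\ge1$.

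Let $W:=\sum_Kx_K(u)=\frac85\sum_{A\ni u}z^+(A)$. We have $W\ge1$. This follows from Lemma~\ref{lem:outer} if some set containing $u$ has inner weight, and otherwise $W=8/5$. Let $J:=\{K\colon x_K(u)>1/3\}$ be the family of cores that have active weight on $u$. If $|J|\ge3$, then $y(u)\ge1$. If $|J|\le1$, then all pieces containing $u$ form a chain, so $\ell+y(u)\ge W\ge1$. It remains to consider $J=\{K_1,K_2\}$.

\medskip
\noindent\textbf{Case 1.} $u\in K_1\cup K_2$, say $u\in K_1$.

By Lemma~\ref{lem:outer}, the supersets of $K_1$ have total scaled outer weight $1$. The pooled part of this weight counts towards $y(u)$. The active part belongs to pieces of $K_1$ and to pieces of $K_2$ whose sets contain $K_1$. Each set in $\cA_{K_1}$ is comparable with every superset of $K_1$ in $\cS$, so all these pieces form one $\prec$-chain. Hence $\ell+y(u)\ge1$.

\medskip
\noindent\textbf{Case 2.} $u\notin K_1\cup K_2$.

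Every core $K$ containing $u$ lies outside $J$, so $s_K=x_K(u)\le1/3$. Let $s$ be the largest such $s_K$, with $s:=0$ if no core contains $u$. Then $R:=W-x_{K_1}(u)-x_{K_2}(u)\ge s$. Moreover, $\rho(C)\ge\frac35-\frac53s$ for every $C\in\cS$ containing $u$, and these sets have total inner weight $1-\frac58W$. Therefore
\[
\ell\ge\frac{W-R}{2}-\frac13\qquad\text{and}\qquad y(u)\ge\frac23+R+\Bigl(\frac35-\frac53s\Bigr)\Bigl(1-\frac58W\Bigr).
\]
The sum of the two bounds is increasing in both $W$ and $R$. Substituting $W=1$ and $R=s$ gives
\[
\ell+y(u)\ge\frac{127}{120}-\frac s8\ge\frac{122}{120}>1.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:matroid}]
Choose $\tau$ uniformly from $[0,1)$. Each piece is selected with probability equal to its active weight. By \eqref{eq:lovasz}, $\E f(U)\le\hat f(y)$ is at most the cost of the weights that make up $y$. Hence
\begin{equation}\label{eq:covercost}
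\E f(\cC(\tau))\le\frac85\sum_Az^+(A)f(A)+\sum_C\rho(C)z^-(C)f(C).
\end{equation}

We say that a core $K$ \emph{owns} the outer weight of all rooted sets with root in $R_K$, and the inner weight of all sets in $\cT_K$. All outer weight is owned, and no weight is owned twice. Let $p_K(v)$ be the weight owned by $K$ that has root $v$. The vector $p_K$ is supported on $K$, and its total is $\frac58s_K+\frac38\le1$. At most one piece of each core is selected. So we may apply Lemma~\ref{lem:intersection} with $\alpha(A,v):=p_K(v)$ for each selected piece $(K,A)$, and $\alpha(U,v):=0$.

We bound the last term in that lemma. Let $\Lambda_K:=\sum_{C\in\cT_K}z^-(C)f(C)$. By monotonicity, $\Lambda_K\ge\frac38c_{r_K}$, and
\[
\sum_vp_K(v)c_v\le\tfrac58s_Kc_{r_K}+\Lambda_K\le\bigl(1+\tfrac53s_K\bigr)\Lambda_K.
\]
This amount is paid only if no piece of $K$ is selected, which has probability $1-\sigma_K$. A set $C$ that lies in no tail contributes at most $z^-(C)f(C)$. Together with \eqref{eq:covercost}, the expected cost of the partition is at most
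\[
\frac85\sum_Az^+(A)f(A)+\frac85\sum_{C\text{ in no tail}}z^-(C)f(C)+\sum_K\Bigl(\rho_K+(1-\sigma_K)\bigl(1+\tfrac53s_K\bigr)\Bigr)\Lambda_K.
\]
If $s_K\le1/3$, the coefficient of $\Lambda_K$ is exactly $8/5$. Otherwise it equals
\[
\frac53\Bigl(\frac43-s_K\Bigr)\Bigl(\frac35+s_K\Bigr)\le\frac53\Bigl(\frac{29}{30}\Bigr)^2<\frac85.
\]
So the expected cost is at most $\frac85\cost(z)$. The selected pieces and the set $U$ change at only polynomially many values of $\tau$. We try all outcomes and return the cheapest partition.
\end{proof}

\section{Conclusion}

The optimal factors for monotone and posimodular $k$-partition, $4/3$ and $2$, are unaffected by requiring any number of terminals to be separated. Uncrossed fractional partitions suffice for this, even though exact principal partition sequences are out of reach beyond two terminals.

The main question we leave open is whether the same two factors hold under every matroid constraint. For monotone functions, Theorem~\ref{thm:matroid} and~\cite{San} place the optimal factor between $4/3$ and $8/5$. For posimodular functions, we prove no bound for general matroids. A natural first step is to determine the integrality gap of \eqref{lp} for these two classes.

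\appendix
\section{Auxiliary Results}

\begin{lem}\label{lem:ineq}
Let $b\in[0,1]$, $a_1,a_2\in[0,1/2]$, and $S:=b+a_1+a_2$. Then
\[
(1-b)(1-a_1)(1-a_2)\le\frac{2-S}{2+S}.
\]
\end{lem}
\begin{proof}
Suppose first that $S\le3/2$. By the AM--GM inequality, the product is at most $(1-S/3)^3$, and
\[
(2-S)-(2+S)(1-S/3)^3=\frac{S^2}{27}(9-7S+S^2)\ge0.
\]
Now suppose that $S\ge3/2$. Put $d:=1-a_1-a_2\ge0$, so that $1-b=2-S-d\le1/2-d$. Since $(1/2-d)(2+d)\le1$, the product is at most
\[
(1-b)\frac{(1+d)^2}{4}\le\frac{1-b}{4}+\frac{d(1/2-d)(2+d)}{4}\le\frac{1-b+d}{4}=\frac{2-S}{4}\le\frac{2-S}{2+S}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:curve}]
We use two results of~\cite{EVW} on multiway partition with $m$ terminals and a non-negative submodular function. There is a polynomial-time $(2-2/m)$-approximation, and for fixed $m\ge3$, any smaller constant factor requires exponentially many queries.

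Let $f_\lambda(A)$ be the minimum of $f(\cP)-\lambda|\cP|$ over partitions $\cP$ of $A$, with $f_\lambda(\emptyset):=0$. This Dilworth truncation is submodular, and its values and minimizing partitions are computable in polynomial time~\cite{Nar,Fuj}. The greedy algorithm gives a vector $y$ with $y(A)\le f_\lambda(A)$ for all $A$ and $y(V)=f_\lambda(V)=g(\lambda)$. So $f_\lambda-y$ is non-negative and submodular.

The $T$-separating partitions are exactly the refinements of multiway partitions for $T$. Hence the optimum multiway partition value of $f_\lambda-y$ is $g^T(\lambda)-g(\lambda)$. We run the algorithm of~\cite{EVW} on $f_\lambda-y$ and replace each part by a partition attaining its $f_\lambda$-value. This gives the required $\cP$.

For the lower bound, let $f\ge0$ and $\lambda=0$. By subadditivity, $g(0)=f(V)\ge0$ and $g^T(0)$ is the optimum multiway partition value. A factor $\beta\ge1$ in the proposition would give $f(\cP)\le\beta g^T(0)$. Merging the terminal-free parts of $\cP$ into another part would then give a $\beta$-approximate multiway partition.
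\end{proof}

\end{document}
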